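# Hill's Lunar Equations, Motion of the Perigee and the Node, Exact Radius of Convergence

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the radius of convergence of Hill's literal series for the motion of the lunar perigee. It equals the value $m_*$ at which the variational orbit first loses its stability, and $0.19<m_*<0.2$. This value is a square-root branch point and is the only singularity in the complex disc $|m|<0.22$. We deduce the asymptotics of the coefficients and the exact radius of convergence of Delaunay's form of the series. We also prove that the series for the node converges in the larger disc $|m|\le 0.249$, and we trace a recently reported discrepancy in the perigee series to an omitted term. All estimates can be checked by hand.

## Contents

1. Introduction
2. Notation and Nondimensionalization
3. Hill's Lunar Equations in Regularized Form
4. The Variational Orbit for Complex $m$
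5. The Motion of the Perigee
6. Radius of Convergence
7. The Motion of the Node
8. Some Plausibility Checks
9. Outlook

## 1. Introduction

Hill's lunar theory starts from a symmetric, closed orbit, the variational orbit (Hill 1878). It is expanded in powers of $m=n'/(n-n')$, where $n$ and $n'$ are the mean motions of the moon and the sun. Convergence of this expansion was proved by Lyapunov, and in other intervals by Wintner, Merman and Petrovskaya, who reached $|m|\le0.21$; see (Ligon 2025), section 10. As we recall, Ryabov later reached about $0.258$ (Grebenikov and Ryabov 1983). Ligon calculated the coefficients to high order and conjectured that the radius is about $0.560958$.

The second part of the theory concerns the neighboring orbits. Their characteristic exponent $c$ gives the principal part of the motion of the perigee (Hill 1886). Hill (1894) calculated its expansion to order 11, and Bourne (1972) corrected the last two coefficients. It begins

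$$c=\sum_{n\ge0}c_nm^n=1+m-\frac34m^2-\frac{201}{32}m^3-\frac{2367}{128}m^4-\frac{111749}{2048}m^5-\frac{4095991}{24576}m^6-\cdots \tag{1.1}$$

The exponent of the node is $g=1+m+\frac34m^2+\cdots$ (Adams 1877). Ligon obtains different values for the coefficients of (1.1) from order 6 on, and in his outlook he raises the question of the radii of convergence of these two series. León and Scárdua (2026) have since certified $c$ and $g$ for the data that Hill and Adams gave for the earth's moon. They expand in an auxiliary amplitude parameter, not in $m$.

Hénon (1969) found numerically that the variational orbit becomes unstable at $-2C\approx4.49999$, where $C$ is the energy; see also (Aydin 2023). This corresponds to $m\approx0.1951$. The expectation that $c$ branches where it becomes an integer is classical (compare Poincaré 1909 and Gutzwiller 1998), and we claim no credit for it or for this number. However, a real branch point only bounds the radius from above. We know of no earlier proof that excludes closer singularities in the complex plane. Our main result, Theorem (6.1), supplies one:

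$$c(m)=1+m\sqrt{1-m/m_*}\;h(m),\qquad 0.19<m_*<0.2,$$

where $h$ is holomorphic and has no zeros in $|m|<0.22$. The radius of convergence of (1.1) is therefore exactly $m_*$.

In section 3 we make the equations polynomial, using the transformation of Levi-Civita (1920). In section 4 we construct the orbit for complex $m$, with error bounds.

The central part is section 5, which finds all complex $m$ in our disc at which $\cos\pi c=\pm1$. The tool is the standard elimination of nonresonant Fourier modes, which leaves two functions close to explicit cubic polynomials.

Section 6 draws the conclusions for the series of Hill and Delaunay, and section 7 treats the node. Finally, section 8 compares our formulas with published values and explains the discrepancy at order 6.

## 2. Notation and Nondimensionalization

We use the units of (Ligon 2025), in which the gravitational parameter and $n'$ are 1. The variational orbit then has period $2\pi m$.

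$u_1=q_1+iq_2$, $u_2=q_1-iq_2$: complex coordinates of the moon.

$\theta$: real regularized time, with $\xi=e^{i\theta}$, $X=\xi^4$ and $D=\xi\,d/d\xi$.

$f^*$: the reversed function, $f^*(\theta)=f(-\theta)$.

$f_j$: the coefficients of a series $f=\sum f_jX^j$. Its mean is $\langle f\rangle=f_0$.

$f_o,f_e$: the *odd* and *even* parts of $f$, consisting of the terms with odd and even $j$.

$\|f\|=\sum|f_j|$ and $\|f\|_1=\sum|j||f_j|=\frac14\|Df\|$. The first norm is submultiplicative.

Decimal bounds are rounded in the safe direction. "Holomorphic on a closed disc" means holomorphic on a neighborhood of it.

## 3. Hill's Lunar Equations in Regularized Form

Hill's equations and their energy integral are

$$\ddot u_1+2i\dot u_1=\tfrac32(u_1+u_2)-\frac{u_1}{|q|^3},\qquad \ddot u_2-2i\dot u_2=\tfrac32(u_1+u_2)-\frac{u_2}{|q|^3}, \tag{3.1}$$

$$C=\tfrac12\dot u_1\dot u_2-\frac1{|q|}-\tfrac38(u_1+u_2)^2 .$$

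With constants $A$ and $\varepsilon$, we substitute

$$u_1=AZ^2,\quad u_2=AW^2,\quad dt=2\varepsilon ZW\,d\theta,\quad \lambda=-\frac{2\varepsilon^2C}{A^2},\quad K=\frac{4\varepsilon^2}{A^3}. \tag{3.2}$$

The energy integral becomes

$$K=-2\,DZ\,DW+2\lambda ZW-\tfrac32\varepsilon^2ZW(Z^2+W^2)^2. \tag{3.3}$$

Using it to eliminate the singular term from (3.1) gives

$$\begin{aligned}D^2Z+4\varepsilon ZW\,DZ+\tfrac34\varepsilon^2(Z^5+6Z^3W^2+5ZW^4)&=\lambda Z,\\ D^2W-4\varepsilon ZW\,DW+\tfrac34\varepsilon^2(W^5+6W^3Z^2+5WZ^4)&=\lambda W.\end{aligned} \tag{3.4}$$

Conversely, (3.3) is a first integral of (3.4). Replacing $(Z,W)(\theta)$ by $\mu_1(Z,W)(\mu_2\theta)$ gives another solution, with

$$(\varepsilon,\lambda,K)\mapsto(\varepsilon\mu_2/\mu_1^2,\ \mu_2^2\lambda,\ \mu_1^2\mu_2^2K). \tag{3.5}$$

We use this freedom to write the variational orbit as

$$Z=\xi e^{\phi},\qquad W=Z^*=\xi^{-1}e^\psi,\qquad \phi=\sum_{j\ne0}\phi_jX^j,\qquad\psi=\phi^*.$$

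Put $\sigma=\phi+\psi$ and $r=ZW=e^\sigma$. One revolution corresponds to $0\le\theta\le\pi$, so

$$m=\varepsilon r_0. \tag{3.6}$$

The second equation in (3.4) is the reversal of the first, and the first becomes

$$D^2\phi+(1+D\phi)^2+4\varepsilon r(1+D\phi)+\tfrac34\varepsilon^2\left(Xe^{4\phi}+6r^2+5X^{-1}e^{4\psi}\right)=\lambda. \tag{3.7}$$

The nonconstant terms of this equation determine $\phi$, and its mean determines $\lambda$. Our next step is to solve it.

## 4. The Variational Orbit for Complex $m$

Throughout, $\varepsilon$ is complex and $|\varepsilon|\le\frac14$.

### 4.1. The linear part

Write $\lambda=1+4\varepsilon+\frac92\varepsilon^2+\ell$ and $\eta=4\varepsilon+9\varepsilon^2$. Then (3.7) reads

$$T\phi+\tfrac34\varepsilon^2(X+5X^{-1})+R(\phi)=\ell, \tag{4.1}$$

where $T\phi=D^2\phi+(2+4\varepsilon)D\phi+\eta\sigma$ and

$$R=(D\phi)^2+4\varepsilon\left[r-1-\sigma+(r-1)D\phi\right]+\tfrac92\varepsilon^2(r^2-1-2\sigma)+\tfrac34\varepsilon^2\left[X(e^{4\phi}-1)+5X^{-1}(e^{4\psi}-1)\right].$$

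On the pair $(\phi_{-j},\phi_j)$, with $k=4j$, the operator $T$ is the matrix

$$\begin{pmatrix}k^2-(2+4\varepsilon)k+\eta&\eta\\ \eta&k^2+(2+4\varepsilon)k+\eta\end{pmatrix},\qquad \det=k^2(k^2-4-8\varepsilon+2\varepsilon^2).$$

The norm of its inverse, from $\|\cdot\|$ to $\|\cdot\|_1$, is therefore at most

$$\frac{j\,(k^2+3k+25/8)}{k^2(k^2-49/8)}\le\begin{cases}0.197,&j\ge1,\\0.0493,&j\ge2,\\0.0277,&j\ge3.\end{cases} \tag{4.2}$$

If we drop $R$ and $\ell$, the solution is $\phi^0=P^0X^{-1}+Q^0X$, where

$$P^0=-\frac{9\varepsilon^2(10+8\varepsilon+3\varepsilon^2)}{32(6-4\varepsilon+\varepsilon^2)},\qquad Q^0=-\frac{3\varepsilon^2(2-8\varepsilon-9\varepsilon^2)}{32(6-4\varepsilon+\varepsilon^2)}. \tag{4.3}$$

The triangle inequality gives $|P^0|\le0.0434$ and $|Q^0|\le0.0055$.

### 4.2. Majorants

**Notation.** Let $P=\phi_{-1}$ and $Q=\phi_1$, and write $\hat\phi=PX^{-1}+QX$ and $\chi=\phi-\hat\phi$.

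Suppose that $|\varepsilon|\le\rho$, $\|\phi_o\|_1\le x$, $\|\phi_e\|_1\le y$ and $\|\chi\|_1\le\gamma$. Then $\|\phi_e\|\le y/2$ and $\|\chi\|\le\gamma/2$.

Let $\omega=n_1\phi+n_2\psi$ with $|n_1|+|n_2|=n$, and let $\hat\omega$ be its part with $|j|=1$. Expanding the exponential gives the following bounds, with $n=2$ in the three rows that contain $e^\omega$ and $D\phi$ together.

| Quantity | Bound for its norm |
|---|---|
| odd part of $e^\omega-\omega$ | $o_n=e^{ny/2}\sinh nx-nx$ |
| even part of $e^\omega-1$ | $v_n=e^{ny/2}\cosh nx-1$ |
| mean of $e^\omega-1$ | $z_n=v_n-ny/2-n^2x^2/4$ |
| $e^\omega-1-\hat\omega$ | $f_n=v_n+o_n+n(\gamma-y)/2$ |
| odd part of $(e^\omega-1)D\phi$ | $o_D=4y(2x+o_2)+4xv_2$ |
| even part of $(e^\omega-1)D\phi$ | $v_D=4x(2x+o_2)+4yv_2$ |
| $e^\omega D\phi-D\hat\phi$ | $f_D=4\gamma+4(x+y)(2x+o_2+v_2)$ |
| mean of $(D\phi)^2$ | $z_D=32\lvert PQ\rvert+8\gamma^2$ |

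For $z_n$ and $z_D$ we used $|\langle f^2\rangle|\le\frac12\|f\|^2$, which holds when $f_0=0$.

We need two sets of values. Claim (4.1) will show that column I applies on the whole disc, and that column II applies at $\varepsilon=0.19$ and $\varepsilon=0.199$.

| | I | II |
|---|---|---|
| $\rho$ | 0.25 | 0.2 |
| $x,\ y,\ \gamma$ | 0.054, 0.005, 0.0055 | 0.0266, 0.0021, 0.0023 |
| $o_2,\ o_4,\ o_D$ | 0.00076, 0.0039, 0.0046 | 0.00014, 0.00066, 0.00083 |
| $v_2,\ v_4,\ v_D$ | 0.0109, 0.0338, 0.0238 | 0.0036, 0.01, 0.0058 |
| $z_2,\ z_4,\ z_D$ | 0.003, 0.0121, 0.015 | 0.00072, 0.0029, 0.0012 |
| $f_2,\ f_4,\ f_D$ | 0.0122, 0.0386, 0.0503 | 0.0039, 0.011, 0.0158 |

In column I we have $\|\phi\|_1\le0.059$ and $\|\phi\|\le0.0565$. These two bounds imply

$$\|D\phi\|\le0.236,\qquad \|e^\omega-1\|\le0.1197\ \ (n=2),\qquad \|e^\omega-1\|\le0.2536\ \ (n=4). \tag{4.4}$$

### 4.3. Existence of the orbit

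**Claim (4.1).** For $|\varepsilon|\le\frac14$, equation (3.7) has exactly one solution with $\|\phi_o-\phi^0\|_1\le0.005$ and $\|\phi_e\|_1\le0.005$. It is holomorphic in $\varepsilon$, and its coefficients are real for real $\varepsilon$. Moreover:

(i) We have $\phi=O(\varepsilon^2)$ and $|\ell|\le0.101$. With $t=4|\varepsilon|$,
$$\|\phi_o-\phi^0\|_1\le0.005\,t^6,\qquad\|\phi_e\|_1\le0.005\,t^4,\qquad\|\chi\|_1\le0.0055\,t^4 .$$

(ii) Let $\alpha$ be a series in $X$ with mean zero and $\|\alpha\|_1<\infty$. If the variation $(\delta\phi,\delta\psi)=(\alpha,\pm\alpha^*)$ changes the left side of (3.7), to first order, by a constant, then $\alpha=0$.

**Proof.** Let $R^\circ=R-R_0$. We seek a fixed point of $\phi\mapsto\phi^0-T^{-1}R^\circ(\phi)$. On the set in the claim, $x$ and $y$ have the values in column I, so

$$\|R_o\|\le32xy+4\rho(o_2+o_D)+\tfrac92\rho^2(o_4+v_4)\le0.0247,$$

$$\|R^\circ_e\|\le16(x^2+y^2)+4\rho(v_2-y+v_D)+\tfrac92\rho^2(v_4-2y+o_4+4\cdot0.0105)\le0.0964 .$$

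Here $0.0105$ bounds $\|\phi_o-P^0X^{-1}\|$. The term $P^0X^{-1}$ contributes only a constant to the linear part of the last bracket in $R$. Both $0.197\cdot0.0247$ and $0.0493\cdot0.0964$ are less than $0.005$, so by (4.2) the set is mapped into itself.

The variation of $R$ for $(\delta\phi,\delta\psi)=(\alpha,\beta)$ is

$$2D\phi\,D\alpha+4\varepsilon\left[(r-1)(\alpha+\beta+D\alpha)+r(\alpha+\beta)D\phi\right]+9\varepsilon^2(r^2-1)(\alpha+\beta)+3\varepsilon^2Xe^{4\phi}\alpha+15\varepsilon^2X^{-1}e^{4\psi}\beta .$$

For $\beta=\pm\alpha^*$, (4.4) bounds its norm by $\|\alpha\|_1$ times

$$8\cdot0.236+6\cdot0.1197+2\cdot1.1197\cdot0.236+\tfrac98(0.2536+1.2536)<4.84 .$$

Since $0.197\cdot4.84<0.96$, the map is a contraction. Iteration gives existence, uniqueness, holomorphy and reality. The same estimate proves (ii), because the minus sign only changes the sign of the off-diagonal entries of $T$.

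The Lipschitz bound also holds on the segment from $0$ to $\phi$, and $R(0)=0$. Hence $\|\phi\|_1\le25\|\phi^0\|_1=O(\varepsilon^2)$. It follows that $R=O(\varepsilon^4)$, so $\phi_e$ and $\chi$ are $O(\varepsilon^4)$, and then $R_o=O(\varepsilon^6)$. By (4.2),

$$\|\chi\|_1\le0.0493\cdot0.0964+0.0277\cdot0.0247<0.0055 .$$

The Schwarz lemma now gives the three bounds involving $t$. In particular,

$$|P-P^0|+|Q-Q^0|\le0.005\,t^6, \tag{4.5}$$

which yields the tabulated values of $z_D$. Finally, $\ell=R_0$, so

$$|\ell|\le z_D+4\rho(z_2+v_D)+\tfrac92\rho^2(z_4+4|P|+o_4)\le0.101 .\qquad∎$$

For small $m>0$, Hill's orbit gives a solution of (3.7) that tends to zero with $m$. By uniqueness, it is the one we have constructed.

### 4.4. Return to Hill's parameter

**Claim (4.2).** Equation (3.6) defines $\varepsilon$ as a holomorphic, injective function of $m$ on $|m|\le0.249$. On this disc,

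$$\lambda=1+4m+\tfrac92m^2+\ell_1(m),\qquad|\ell_1|\le0.106,\qquad\ell_1=O(m^4).$$

The function $Y=\varepsilon K/4$ satisfies $dY/dm=\lambda$.

**Proof.** We have $|\varepsilon r_0-\varepsilon|\le z_2/4\le0.00075$, and this difference is $O(\varepsilon^5)$. Rouché's theorem gives the first statement. Replacing $\varepsilon$ by $m$ changes $1+4\varepsilon+\frac92\varepsilon^2$ by less than $0.005$, which gives the second.

Equations (3.4) express the stationarity of $I_2+\varepsilon I_4+\varepsilon^2I_6-\lambda\langle ZW\rangle$, where

$$I_2=-\langle DZ\,DW\rangle,\quad I_4=\langle ZW(W\,DZ-Z\,DW)\rangle,\quad I_6=\tfrac34\langle ZW(Z^2+W^2)^2\rangle .$$

By homogeneity, $\lambda r_0=I_2+2\varepsilon I_4+3\varepsilon^2I_6$. The mean of (3.3) then gives $Y=\varepsilon I_2+\varepsilon^2I_4+\varepsilon^3I_6$. Differentiating along the family and using stationarity,

$$dY=\lambda r_0\,d\varepsilon+\varepsilon\lambda\,dr_0=\lambda\,dm.\qquad∎$$

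With the orbit under control, we can turn to its neighbors.

## 5. The Motion of the Perigee

### 5.1. The discriminant

Let $(U,V)=(\delta Z,\delta W)$ solve the linearization of (3.4), with $\varepsilon$ and $\lambda$ fixed. The four-dimensional space of these solutions carries the map

$$\mathcal M(U,V)(\theta)=\left(-iU(\theta+\tfrac\pi2),\ iV(\theta+\tfrac\pi2)\right),$$

which advances by half a revolution and undoes the half turn. Liouville's formula gives $\det\mathcal M=1$.

The map $\mathcal M$ fixes the solution $\Xi=(DZ,DW)$ and the linear form $\delta K$. Both are nonzero because $DZ\ne0$, and $\delta K(\Xi)=0$. Hence $\mathcal M$ induces a map of determinant 1 on the plane $\ker\delta K/\mathbb C\Xi$. We call its trace $2\Delta$, so that $\Delta=\frac12\operatorname{tr}\mathcal M-1$ is holomorphic on $|m|\le0.249$.

For real $m>0$, this plane represents the displacements at fixed energy, modulo shifts of time. These are the displacements described by Hill's equation for the perigee, and their multipliers over half a revolution are $e^{\pm i\pi c}$. Therefore $\Delta=\cos\pi c$. Using only $c=1+m+O(m^2)$, we get

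$$F(m):=\frac{1+\Delta}2=\sin^2\frac{\pi(c-1)}2=\frac{\pi^2}4m^2+O(m^3). \tag{5.1}$$

The function $c$ can become singular only where $F=0$ or $F=1$. We examine these two cases separately.

### 5.2. The value $F=1$

**Claim (5.1).** $F(m)\ne1$ for $|m|\le0.22$.

**Proof.** Let primes denote $d/dm$. We first show that

$$J:=3\lambda'Y-2\lambda^2\ne0\qquad(|m|\le0.22). \tag{5.2}$$

Put $E=Y/m$, and let $\lambda^0=1+4m+\frac92m^2$ and $E^0=1+2m+\frac32m^2$. By Claim (4.2), $\ell_1=0.106\,z^4b(z)$ with $z=m/0.249$ and $|b|\le1$. For $t=0.22/0.249$ and $s=t/(1-t^2)$, the Schwarz–Pick inequality gives, on $|m|=0.22$ and hence inside,

$$|m\ell_1'|\le0.106\,t^4\max_{0\le\beta\le1}\left(4\beta+s(1-\beta^2)\right)\le0.106\,t^4\left(s+\frac4s\right)\le0.325 .$$

Also $|\ell_1|\le0.065$ and, by integration, $|E-E^0|\le0.013$.

Let $\kappa=4+8m-2m^2$, so that $|\kappa|\ge2.14$. If $\ell_1$ were zero, $J$ would equal $-\kappa/2$. Since $E^0=\kappa/4+2m^2$ and $\lambda^0=\kappa/4+2m+5m^2$,

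$$|J+\kappa/2|\le0.975|E^0|+3\cdot1.641\cdot0.013+0.26|\lambda^0|+2\cdot0.065^2\le0.31|\kappa|+0.35<\tfrac12|\kappa| .$$

This proves (5.2).

Now suppose that $F(m)=1$, so that $m\ne0$. Then there is a solution $(U,V)\notin\mathbb C\Xi$ with $\delta K=0$ which $\mathcal M$ changes only by a multiple of $\Xi$. It is the sum of an $\mathcal M$-invariant pair of functions and a multiple of $\theta\Xi$. Reversal, $(U,V)\mapsto(V^*,U^*)$, preserves the linearized equations and $\delta K$. We split the solution into its parts with $V=-U^*$ and $V=U^*$.

The first part contains no multiple of $\theta\Xi$. After subtracting a multiple of $\Xi$, it has $U=Z\alpha$ with $\alpha_0=0$, so it vanishes by Claim (4.1)(ii).

The second part has the form

$$U=Z\alpha+\nu_1Z+\nu_2\,\theta\frac{dZ}{d\theta},\qquad\alpha_0=0 .$$

The last two terms form an infinitesimal scaling (3.5). Subtracting them shows that $\alpha$ solves the linearization of (3.7) with

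$$\delta\varepsilon=(2\nu_1-\nu_2)\varepsilon,\qquad\delta\lambda=-2\nu_2\lambda,\qquad\delta K=-2(\nu_1+\nu_2)K .$$

In particular, $\delta Y=-3\nu_2Y$. By Claim (4.1)(ii), this variation is $\delta\varepsilon$ times the derivative of our family of orbits. Since $Y'=\lambda$, we obtain

$$\lambda'\,\delta m+2\lambda\nu_2=0,\qquad\lambda\,\delta m+3Y\nu_2=0 .$$

The determinant of this system is $J\ne0$. Hence $\delta m=\nu_2=0$, and then $\nu_1=0$ and $\alpha=0$. So $(U,V)\in\mathbb C\Xi$, which is a contradiction. ∎

### 5.3. The matrices for $F=0$

We have $F=0$ exactly when $-1$ is an eigenvalue of $\mathcal M$. In that case $U$ and $V^*$ contain only modes $\xi^k$ with $k\equiv3\pmod4$. Splitting into $V=\pm U^*$ gives the equations $L_\pm U=0$, where

$$L_\pm U=\Omega U+4\varepsilon(r-1)(D+1)U+GU\pm\xi^{-2}HU^*, \tag{5.3}$$

$$\begin{aligned}\Omega&=D^2-1+4\varepsilon D+9\varepsilon^2,\\ G&=-\ell+4\varepsilon rD\phi+\tfrac{15}4\varepsilon^2(Xe^{4\phi}+X^{-1}e^{4\psi})+\tfrac{27}2\varepsilon^2(r^2-1),\\ H&=Xe^{2\phi}\left(4\varepsilon(1+D\phi)+9\varepsilon^2r\right)+15\varepsilon^2e^{\phi+3\psi}.\end{aligned}$$

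In the basis $\xi^k$ the matrices $L_\pm$ are complex symmetric, because $G-G^*=4\varepsilon Dr$. The block belonging to $k=-1$ and $k=3$ is $\begin{pmatrix}a&b\\b&d\end{pmatrix}$, with

$$a=-4\varepsilon+9\varepsilon^2+G_0\pm H_0,\qquad b=G_1\pm H_1,\qquad d=8+12\varepsilon+9\varepsilon^2+16\varepsilon(r_0-1)+G_0\pm H_2 .$$

We call the other modes, $k=4j-1$ with $j\ne0,1$, the *tail*. The tail parts of the columns $k=-1$ and $k=3$ are

$$\mathbf u_j=G_j\pm H_j,\qquad\mathbf v_j=16\varepsilon r_{j-1}+G_{j-1}\pm H_{j+1}.$$

Substituting $\ell=R_0$ and using $2e^{2\phi}D\phi=De^{2\phi}$, we find

$$\begin{aligned}G_0&=-\langle(D\phi)^2\rangle-4\varepsilon(r_0-1)+9\varepsilon^2(\langle r^2\rangle-1)+3\varepsilon^2(e^{4\phi})_{-1},\\ H_j&=4\varepsilon(2j-1)(e^{2\phi})_{j-1}+9\varepsilon^2(e^{3\phi+\psi})_{j-1}+15\varepsilon^2(e^{\phi+3\psi})_j .\end{aligned}$$

**Notation.** A hat means that we replace $\phi$ by $\hat\phi$ and keep terms of degree at most one in $P,Q$.

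Then $\hat r=1+(P+Q)(X+X^{-1})$, and the nonzero coefficients of $\hat G$ and $\hat H$ are

$$\begin{aligned}\hat G_{-1}&=\tfrac{15}4\varepsilon^2+27\varepsilon^2(P+Q)-16\varepsilon P,&\hat G_0&=12\varepsilon^2P,\\ \hat G_1&=\tfrac{15}4\varepsilon^2+27\varepsilon^2(P+Q)+16\varepsilon Q,&\hat G_{\pm2}&=15\varepsilon^2Q,\\ \hat H_{-1}&=15\varepsilon^2(P+3Q),&\hat H_0&=15\varepsilon^2+(27\varepsilon^2-8\varepsilon)P+9\varepsilon^2Q,\\ \hat H_1&=4\varepsilon+9\varepsilon^2+15\varepsilon^2(3P+Q),&\hat H_2&=9\varepsilon^2P+(24\varepsilon+27\varepsilon^2)Q.\end{aligned} \tag{5.4}$$

Applying section 4.2 term by term bounds the errors as follows. Here $|\cdot|_2$ is the $\ell^2$ norm, which is at most the $\ell^1$ norm.

| Error | Bound | I | II |
|---|---|---|---|
| $\lvert a-\hat a\rvert$ | $z_D+4\rho(z_2+o_2)+\rho^2(24z_4+12o_4)$ | 0.04 | 0.005 |
| $\lvert b-\hat b\rvert$ | $4\rho(o_D+z_2)+\rho^2(\frac{15}4v_4+9z_4+\frac{57}2o_4)$ | 0.03 | 0.0046 |
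| $\lvert d-\hat d\rvert$ | $z_D+12\rho(z_2+o_2)+\rho^2(9z_4+12o_4+15v_4)$ | 0.068 | 0.011 |
| $\lvert\mathbf u-\hat{\mathbf u}\rvert_2$ | $4\rho(f_2+2f_D)+45\rho^2f_4$ | 0.222 | 0.049 |
| $\lvert\mathbf v-\hat{\mathbf v}\rvert_2$ | $4\rho(5f_2+2f_D)+45\rho^2f_4$ | 0.271 | 0.061 |

The next bounds hold for both signs on the whole disc. By (4.5) and (5.4), the terms containing $P$ or $Q$ contribute at most $0.22$, $0.27$ and $0.14$ to $\hat a$, $\hat b$ and $\hat d$. Consequently

$$|\hat a|\le2.72,\qquad|\hat b|\le2.07,\qquad|b|\le2.1,\qquad4.2\le|d|\le11.78. \tag{5.5}$$

At the modes $-5,7,-9,11$, the entries of $\hat{\mathbf u}$ are bounded by $0.58,\ 0.116,\ 0.01,\ 0$, and those of $\hat{\mathbf v}$ by $1.125,\ 0.584,\ 0.071,\ 0.01$. Their other entries vanish. Hence

$$|\mathbf u|_2\le0.82,\qquad|\mathbf v|_2\le1.55. \tag{5.6}$$

### 5.4. Elimination of the tail

On the tail, the diagonal entries of $\Omega$ satisfy $|\Omega_k|\ge18.43$ and $|k+1|/|\Omega_k|\le4/18.43$. By (4.4),

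$$\|4\varepsilon(r-1)\|\le0.12,\qquad\|G\|\le1.17,\qquad\|H\|\le3.27 .$$

Multiplication by $f$ has norm at most $\|f\|$ on $\ell^2$. By a Neumann series, the tail block $L_t$ of $L_\pm$ is invertible, with

$$\|L_t^{-1}\|\le\frac1{18.43-0.48-4.44}<\frac1{13.5}.$$

By (5.5) and (5.6), $S=L_t-\mathbf v\mathbf v^T/d$ is also invertible, and $\|S^{-1}\|\le1/12.9$. We can therefore eliminate the mode $3$ and then the tail. The operator $L_\pm$ has a nonzero kernel exactly when the holomorphic function

$$\Lambda_\pm(\varepsilon)=a-\frac{b^2}d-\mathbf w^TS^{-1}\mathbf w,\qquad\mathbf w=\mathbf u-\frac bd\,\mathbf v, \tag{5.7}$$

vanishes.

### 5.5. The zeros

**Claim (5.2).** In $|\varepsilon|\le\frac14$, the only zero of $\Lambda_-$ is $0$. The only zeros of $\Lambda_+$ are $0$ and a real number $\varepsilon_*\in(0.19,0.199)$. All these zeros are simple.

**Proof.** *Counting the zeros.* We compare $d\Lambda_\pm$ on $|\varepsilon|=\frac14$ with

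$$B_+=-4\varepsilon(8-32\varepsilon-45\varepsilon^2),\qquad B_-=-4\varepsilon(8+28\varepsilon+45\varepsilon^2).$$

These polynomials have two zeros and one zero, respectively, inside the circle. With $\mu=\cos\arg\varepsilon$, we have on the circle

$$|B_+|^2=\left(\tfrac{83}{16}\mu-8\right)^2+\left(\tfrac{173}{16}\right)^2(1-\mu^2),\qquad|B_-|^2=\left(\tfrac{173}{16}\mu+7\right)^2+\left(\tfrac{83}{16}\right)^2(1-\mu^2).$$

Minimizing these quadratics over $[-1,1]$ gives $|B_+|\ge2.81$ and $|B_-|\ge3.5$.

By (5.4), $\hat a\hat d-\hat b^2$ is $\Pi_0+P\Pi_1+Q\Pi_2$ plus terms quadratic in $P,Q$, where:

| | sign $+$ | sign $-$ |
|---|---|---|
| $\Pi_0$ | $-32\varepsilon+128\varepsilon^2+150\varepsilon^3+\frac{855}{16}\varepsilon^4$ | $-32\varepsilon-112\varepsilon^2-150\varepsilon^3-\frac{1305}{16}\varepsilon^4$ |
| $\Pi_1$ | $-64\varepsilon+216\varepsilon^2-264\varepsilon^3-981\varepsilon^4$ | $64\varepsilon-24\varepsilon^2-264\varepsilon^3-342\varepsilon^4$ |
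| $\Pi_2$ | $-152\varepsilon^2-168\varepsilon^3-342\varepsilon^4$ | $152\varepsilon^2+408\varepsilon^3+207\varepsilon^4$ |

Let $\bar P=-\frac{15}{32}\varepsilon^2-\frac{11}{16}\varepsilon^3$. Then

$$|P^0-\bar P|=\left|\frac{\varepsilon^4(50-11\varepsilon)}{16(6-4\varepsilon+\varepsilon^2)}\right|\le0.0027 .$$

For the two signs, $\Pi_0+\bar P\Pi_1-B_\pm$ equals

$$-\tfrac{61}{16}\varepsilon^4-\tfrac{99}4\varepsilon^5+\tfrac{20523}{32}\varepsilon^6+\tfrac{10791}{16}\varepsilon^7\quad\text{and}\quad-\tfrac{1829}{16}\varepsilon^4+\tfrac{561}4\varepsilon^5+\tfrac{5469}{16}\varepsilon^6+\tfrac{1881}8\varepsilon^7 .$$

The contributions to $|d\Lambda_\pm-B_\pm|$ are therefore bounded as follows.

| Contribution | $+$ | $-$ |
|---|---|---|
| $\Pi_0+\bar P\Pi_1-B_\pm$ | 0.24 | 0.69 |
| $(P-\bar P)\Pi_1+Q\Pi_2$, at most $0.0077\lvert\Pi_1\rvert+0.0055\lvert\Pi_2\rvert$ | 0.37 | 0.27 |
| quadratic terms, at most $0.22\cdot0.14+0.27^2$ | 0.11 | 0.11 |
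| errors in $a,d,b$, at most $0.04\cdot11.78+0.068\cdot2.72+0.03\cdot4.17$ | 0.79 | 0.79 |
| $d\,\mathbf w^TS^{-1}\mathbf w$ | 1.10 | 1.10 |
| Total | 2.61 | 2.96 |

In the second row, the allowance (4.5) is assigned to $P$, since the triangle-inequality bound for $\Pi_1$ exceeds that for $\Pi_2$. The fifth contribution is at most

$$\frac{(0.82|d|+2.1\cdot1.55)^2}{12.9\,|d|}.$$

This is convex in $|d|$ and less than $1.1$ at both ends of $[4.2,11.78]$.

Both totals are below the corresponding minima of $|B_\pm|$. By Rouché's theorem, $\Lambda_+$ has two zeros and $\Lambda_-$ has one, counted with multiplicity. Both functions vanish at $0$, where $L_\pm=D^2-1$.

*Locating the remaining zero.* We take the sign $+$ and evaluate (4.3) and (5.4) at two real points. The last three columns use $P^0,Q^0$ in place of $P,Q$.

| $\varepsilon$ | $P^0$ | $Q^0$ | $\hat a$ | $\hat b$ | $\hat d$ |
|---|---|---|---|---|---|
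| 0.19 | −0.022377 | −0.000099 | 0.10888 | 1.16166 | 10.5874 |
| 0.199 | −0.024875 | −0.000037 | 0.15559 | 1.22981 | 10.7235 |

At both points the right side of (4.5) is at most $0.00132$, and column II applies. The true values of $a,b,d$ therefore differ from those in the table by at most $0.0055$, $0.0111$ and $0.019$. In particular, $0.108<b/d<0.117$.

By (5.4), the four nonzero entries of $\hat{\mathbf u}-(b/d)\hat{\mathbf v}$ are bounded by $0.125,\ 0.025,\ 0.003,\ 0.001$. Hence

$$|\mathbf w|_2\le0.128+0.049+0.117\cdot0.061<0.19,$$

and the last term of (5.7) has modulus less than $0.003$. It follows that

$$\Lambda_+(0.19)\le0.1144-\frac{1.1505^2}{10.607}+0.003<0,\qquad\Lambda_+(0.199)\ge0.15-\frac{1.241^2}{10.70}-0.003>0 .$$

Since $\Lambda_+$ is real on the real axis, its second zero lies between these points. ∎

**Claim (5.3).** In $|m|\le0.249$, the only zeros of $F$ are a double zero at $0$ and a simple zero at a real number $m_*\in(0.19,0.2)$.

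**Proof.** Let $m_*=\varepsilon_*r_0(\varepsilon_*)$. For real $\varepsilon$ we have $1\le r_0\le1.003$, where the lower bound is Jensen's inequality. Thus $0.19<m_*<0.2$. By (5.1) and Claim (5.2), only the simplicity of the zero at $m_*$ remains to be shown.

Look for solutions $\xi^\nu(U,V)$, where $U$ and $V^*$ contain only modes $k\equiv3\pmod4$. They are eigenvectors of $\mathcal M$ with eigenvalue $-e^{i\pi\nu/2}$. The factor $\xi^\nu$ replaces $D$ by $D+\nu$ when it acts on $U$ and $V$.

At $\nu=0$ the system is $L_+\oplus L_-$. For $(\nu,\varepsilon)$ near $(0,\varepsilon_*)$, all modes except $U=\xi^{-1}$ and $V=\xi$ can therefore still be eliminated. This leaves a holomorphic $2\times2$ determinant $\Gamma(\nu,\varepsilon)$, with $\Gamma(0,\varepsilon)=\Lambda_+\Lambda_-$.

For $\varepsilon$ near $\varepsilon_*$, choose a small $\nu$ with $\sin^2(\pi\nu/4)=F$. Both $-e^{i\pi\nu/2}$ and $-e^{-i\pi\nu/2}$ are eigenvalues of $\mathcal M$, so $\Gamma(\pm\nu,\varepsilon)=0$. Averaging these two equations gives

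$$\Lambda_+\Lambda_-=O(|\nu|^2)=O(|F|).$$

The left side has a simple zero at $\varepsilon_*$, so $F$ cannot vanish to higher order. ∎

We now know every point in $|m|\le0.22$ where $c$ could be singular, and we can pass from $F$ to $c$.

## 6. Radius of Convergence

**Theorem (6.1).** There is a holomorphic function $h$ without zeros on $|m|<0.22$, with $h(0)=1$, such that

$$c(m)=1+m\sqrt{1-m/m_*}\;h(m),\qquad0.19<m_*<0.2. \tag{6.1}$$

Moreover:

(i) Hill's series (1.1) converges absolutely for $|m|\le m_*$ and diverges for $|m|>m_*$.

(ii) We have $h(m_*)>0$ and
$$c_n=-\frac{m_*h(m_*)}{2\sqrt\pi}\,n^{-3/2}\,m_*^{-n}\left(1+O(1/n)\right).$$
In particular, all but finitely many $c_n$ are negative, and $c_n/c_{n+1}\to m_*$.

(iii) The series for $(c-1)^2$ converges in the larger disc $|m|<0.22$.

(iv) In the plane, the variational orbit is elliptic for $0<m<m_*$ and hyperbolic for $m_*<m\le0.249$.

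**Proof.** By (5.1) and Claim (5.3),

$$F=\frac{\pi^2}4m^2\left(1-\frac m{m_*}\right)u(m)^2,$$

where $u$ is holomorphic and has no zeros, and $u(0)=1$.

The disc $|m|<0.22$, slit along $[m_*,0.22)$, is simply connected. On it, $\Sigma=\frac\pi2m\sqrt{1-m/m_*}\,u$ is holomorphic, and by Claim (5.1) it omits the values $\pm1$. The sine is a covering map over $\mathbb C\setminus\{\pm1\}$. Hence $c=1+\frac2\pi\arcsin\Sigma$ extends holomorphically to the slit disc. Equation (6.1) defines $h$ there, and $h$ has no zeros because $c=1$ implies $\Sigma=0$.

It remains to extend $h$ across the slit. The principal branch satisfies $\arcsin\Sigma=\Sigma\,\beta(\Sigma^2)$, where $\beta$ is holomorphic and has no zeros on $\mathbb C\setminus[1,\infty)$. On $[0,0.22)$ the function $F$ is real, starts at $0$ and omits $1$, so $F<1$.

Thus $u\,\beta(F)$ is holomorphic and has no zeros on a thin neighborhood of this segment. It agrees with $h$ near $0$, and hence on that neighborhood minus the slit, which is connected. This gives the extension. On the segment, $h$ is real and has no zeros, so it is positive.

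Darboux's theorem (Flajolet and Sedgewick 2009, chapter VI) states the following. If $f$ is holomorphic on $|z|\le1$ and $f(1)\ne0$, then the coefficient of $z^n$ in $\sqrt{1-z}\,f(z)$ is $-\frac{f(1)}{2\sqrt\pi}n^{-3/2}(1+O(1/n))$. Taking $z=m/m_*$ gives (ii), which implies (i).

Squaring (6.1) gives (iii). Finally, $0<F<1$ on $(0,m_*)$ and $F<0$ on $(m_*,0.249]$, which gives (iv). ∎

Delaunay (1867) expands in $\bar m=n'/n=m/(1+m)$. In this variable, the principal part of the motion of the perigee is

$$\frac1n\frac{d\varpi}{dt}=1-\frac c{1+m}=\frac34\bar m^2+\frac{225}{32}\bar m^3+\frac{4071}{128}\bar m^4+\cdots \tag{6.2}$$

**Corollary (6.2).** The radius of convergence of (6.2) is exactly $\bar m_*=m_*/(1+m_*)$, and $0.159<\bar m_*<0.167$. Its coefficients are asymptotic to a positive constant times $n^{-3/2}\bar m_*^{-n}$.

**Proof.** By (6.1), the function in (6.2) is

$$\bar m-\sqrt{1-\bar m/\bar m_*}\cdot\frac{\bar m}{\sqrt{1-\bar m}}\,h\!\left(\frac{\bar m}{1-\bar m}\right).$$

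For $|\bar m|<0.18$ we have $|m|<0.22$. The factor multiplying the first square root is therefore holomorphic on this disc, and it is positive at $\bar m_*$. Darboux's theorem applies. ∎

The same bounds on the orbit also give a result for the node.

## 7. The Motion of the Node

**Theorem (7.1).** The exponent $g$ is holomorphic on $|m|\le0.249$. Its series therefore has a strictly larger radius of convergence than the series for the perigee.

**Proof.** The equation for the node is $\ddot q_3+(1+|q|^{-3})q_3=0$. By (3.2) it becomes

$$D^2q_3-D\sigma\,Dq_3=\Upsilon q_3,\qquad\Upsilon=\frac Kr+4\varepsilon^2r^2=4Er_0e^{-\sigma}+4m^2r_0^{-2}e^{2\sigma},$$

with $E=Y/m$ as before. Its monodromy over $\pi/2$ has determinant 1 and trace $2\cos\pi g$.

Claim (4.2) gives $|E-E^0|\le0.0212$ and $|4E|\le6.45$. Put $t=|m|/0.249$. Column I, (4.4) and the Schwarz lemma give

$$|\Upsilon_0-4-8m-10m^2|\le0.13\,t^4,\qquad\|\Upsilon-\Upsilon_0\|\le0.84\,t^2,\qquad\|D\sigma\|\le0.472\,t^2 .$$

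Hence $|\Upsilon_0|\le6.75$, and both $|\Upsilon_0|$ and $|4-\Upsilon_0|$ are at least $1.24\,t$.

Suppose that $m\ne0$ and $\cos\pi g=\pm1$. Then there is a nonzero solution $\sum p_k\xi^k$ with all $k\equiv0$ or all $k\equiv2\pmod4$. The diagonal entries of its equation are $k^2-\Upsilon_0$.

The moduli of the off-diagonal entries in column $k$ sum to at most $t^2\mu_k$, where $\mu_k=0.472|k|+0.84$. Since $\sigma^*=\sigma$ and $\Upsilon^*=\Upsilon$, the entries on either side of the diagonal sum to at most $\frac12t^2\mu_k$.

Let $\alpha=\sum_{|k|\le2}|p_k|$ and $\beta=\sum_{|k|\ge4}\mu_k|p_k|$. Summing the central and the outer rows separately gives

$$1.24\,t\,\alpha\le\tfrac12t^2(\mu\alpha+\beta),\qquad\beta\le\varrho\,(\mu\alpha+\beta).$$

Here $\mu$ is the central value of $\mu_k$, and $\varrho$ bounds $\mu_k/(k^2-6.75)$ on the outer modes. In the two cases, $(\mu,\varrho)$ is $(0.84,\,0.3)$ or $(1.784,\,0.13)$. It follows that

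$$1.24\,\alpha\le\frac{\mu}{2(1-\varrho)}\,\alpha\le1.03\,\alpha .$$

So $\alpha=\beta=0$, which is a contradiction.

Since $g=1+m+O(m^2)$, the function $\frac12(1+\cos\pi g)$ has a double zero at $0$. We have shown that it has no other zero and omits the value 1. It is therefore the square of a holomorphic function that omits $\pm1$. The covering argument of Theorem (6.1) now applies to the whole disc. ∎

## 8. Some Plausibility Checks

Nothing in this section is used in the proofs above.

### 8.1. The energy and the critical orbit

Equation (3.2) gives $C=-\frac12m^{-2/3}\lambda E^{-2/3}$. By Claim (4.2), this is

$$C=-\tfrac12m^{-2/3}\left(1+\tfrac83m+\tfrac7{18}m^2+\cdots\right),$$

in agreement with (Ligon 2025), section 6.

Linear interpolation of $\hat a-\hat b^2/\hat d$ between the two points of section 5.5 places the zero near $0.195$. At $m=0.1951$, the series for $C$ tabulated by Ligon gives $-2C\approx4.500$, which is Hénon's critical value.

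### 8.2. The coefficient of $m^6$

Ligon obtains $c_6=-4399741/24576$, which differs from (1.1). The difference has an exact explanation.

Hill's infinite system has diagonal entries $s_j=(c+2j)^2-\Theta_0$ and off-diagonal entries $-\Theta_{j-i}$. We have $\Theta_j=O(m^{2|j|})$ and $\Theta_1=-\frac{15}2m^2+\cdots$. Also $s_{-1}=-4m+O(m^2)$, and $s_j=4j(j+1)+O(m)$ for $j\ne-1,0$.

For small $m$, we can eliminate all unknowns except the central one by a Neumann series. The result is a sum over paths from $0$ to $0$, and a path may visit the same nonzero index more than once. The only paths of order less than 7 are $0\to\pm1\to0$ and $0\to-1\to-2\to-1\to0$. Thus

$$s_0-\Theta_1^2\left(\frac1{s_1}+\frac1{s_{-1}}\right)=\frac{\Theta_1^4}{s_{-1}^2s_{-2}}+O(m^7).$$

The term on the right appears in Hill's paper but is absent from the equation solved in (Ligon 2025), section 11.4. Although $\Theta_1^4$ has order 8, the small divisor $s_{-1}^2$ lowers the order of this term to 6.

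The derivative of the left side with respect to $c$ is $2+O(m)$. Restoring the term therefore increases $c_6$ by

$$\frac12\cdot\frac{(15/2)^4}{16\cdot8}=\frac{303750}{24576}.$$

Since $-4399741+303750=-4095991$, this recovers Hill's coefficient.

## 9. Outlook

We have identified the radius of convergence of the principal perigee series and the singularity that causes it. For the earth's moon, $m/m_*$ lies between $0.40$ and $0.43$. By Theorem (6.1), this is the limiting ratio of successive terms, however far the calculation is carried.

Three questions are not settled here:

- We do not decide the conjecture of (Ligon 2025) on the series for the orbit itself.
- For the node, we have only a lower bound on the radius.
- Theorem (6.1) shows that $c_n<0$ for all large $n$, and the published coefficients are negative for $2\le n\le11$. Proving $c_n<0$ for every $n\ge2$ would require explicit bounds on $h$.
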